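\documentclass[10pt]{amsart}
\usepackage{amssymb,url}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Generators for moonshine groups of arbitrary genus]
{Generators of function fields and their $q$-expansions for moonshine groups of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be square-free and let the moonshine group $\Gamma_0(N)^+$ have genus $g\geq1$.
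Jorgenson, Smajlovi\'c and Then proved for $g\leq3$, and conjectured for all $g$, that its function
field has two generators with integer $q$-expansions, lead coefficient one, and poles of order at
most $g+2$. We settle this conjecture. For every $N$, the two holomorphic modular functions with
the smallest poles generate the function field, and these poles have order at most $g+2$. For every
$N$ there are also generators with integer $q$-expansions and lead coefficient one, with poles of
order at most $2g$ when $g\geq2$. However, the two properties cannot always be combined. For
$N=2310$ the genus is $12$ and the best possible order is $15$, so the conjecture is false.
It does hold for all sufficiently large prime levels.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hauptmoduli and moonshine}

For a square-free integer $N$, let $\Gamma_0(N)^+$ be the group generated by $\Gamma_0(N)$ and all
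of its Atkin-Lehner involutions. The associated compact curve $X_N$, often written $X_0^*(N)$, has a
single cusp $i\infty$, with local coordinate $q=e^{2\pi iz}$. We denote its genus by $g$.

When $g=0$, the function field of $X_N$ is generated by a Hauptmodul $q^{-1}+O(q)$. Its coefficients
are integers, and they are character values of the monster \cite{CN79,Bo92}. When $g>0$, one needs a
pair of functions. Gannon \cite{Ga06} pointed to the lack of a preferred pair as an obstacle to
moonshine in higher genus.

\subsection{Generators in higher genus}

By a \emph{holomorphic modular function} we mean a meromorphic function on $X_N$ with no pole away
from $i\infty$. Its \emph{order} is the order of its pole at $i\infty$. We call it \emph{integral} if
its $q$-expansion has integer coefficients, and \emph{monic} if its lead coefficient is one. As in
\cite{JST}, generators are always holomorphic modular functions. (Otherwise one could remove the
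poles at $i\infty$ by taking reciprocals.)

Assume that $g\geq1$, and let $a_1<a_2$ be the two smallest positive orders. By the Weierstrass gap
theorem, $a_1\geq2$ and $a_2\leq g+2$. Let $j_{1;N}$ and $j_{2;N}$ be the monic functions of orders
$a_1$ and $a_2$ with constant term zero, normalized so that $q^{-a_1}$ does not occur in $j_{2;N}$.

Jorgenson, Smajlovi\'c and Then \cite{JST} proposed this pair as an answer to Gannon's question, and
they computed it for all $108$ levels with $1\leq g\leq3$. In each case the pair generates the
function field. It is integral except for $N=510$, where $j_{2;N}\pm j_{1;N}$ are monic integral
generators. Thus their main theorem is the case $g\leq3$ of the following statement, which is
Conjecture 2 of \cite{JST}.

\begin{conjecture}\label{conj}
If $N$ is square-free and $g\geq1$, then the function field of $X_N$ has two monic integral
generators of order at most $g+2$.
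\end{conjecture}

Canonical bases of holomorphic modular functions in positive genus have since been studied in
\cite{JKK} and, for genus one, in \cite{FJS}. To our knowledge, Conjecture~\ref{conj} has remained
open beyond genus three.

\subsection{Our main result}

Let $\mu(N)$ be the least $m$ such that the function field of $X_N$ has two monic integral
generators of order at most $m$.

\begin{theorem}\label{main}
Let $N$ be square-free with $g\geq1$.
\begin{enumerate}
\item[(a)] The functions $j_{1;N}$ and $j_{2;N}$ generate the function field of $X_N$. In particular,
there are always two integral generators of order at most $g+2$.
\item[(b)] There are always two monic integral generators, and $\mu(N)\leq\max(2g,3)$.
\item[(c)] For $N=2310$ one has $g=12$ and $\mu(N)=15=g+3$. Hence Conjecture~\ref{conj} is false.
\end{enumerate}
\end{theorem}

For large prime levels, on the other hand, more is true than was conjectured.

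\begin{theorem}\label{prime}
Let $\eps>0$. For all sufficiently large primes $p$ one has $\mu(p)\leq g-p^{3/4-\eps}$.
In particular, Conjecture~\ref{conj} holds for all but finitely many prime levels.
\end{theorem}

\subsection{Additional aspects of the main theorem}

Part (a) shows that the pair proposed in \cite{JST} gives canonical generators in every genus. This
does not follow from the Riemann-Roch theorem alone. At a Weierstrass point of a hyperelliptic curve,
for instance, one of the generators must have order at least $2g+1$.

Two constructions valid for all $N$ are discussed in \cite[\S1.4]{JST}. The first uses
$\sum_{v\mid N}j(vz)$ and $\prod_{v\mid N}j(vz)$, which are monic and integral of orders $N$ and
$\sigma(N)$. For comparison, $2g\leq1+\sigma(N)/(6\cdot2^r)$ if $N$ has $r$ prime factors. The second
uses a model of $X_N$ over $\Z$, and it does not control lead coefficients. Part (b) recovers the
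bound $g+2$ for $g\leq2$ without computation. For $g=3$ it gives $6$, while the computations of
\cite{JST} give $5$. An exact formula for $\mu(N)$, in terms of the coefficients of weight two cusp
forms, is given in Corollary~\ref{formula}.

\subsection{Our method of proof and outline of the paper}

We identify principal parts of functions with linear relations among the coefficients of weight two
cusp forms, as recalled in section~\ref{background}. In section~\ref{integrality} we show that
integrality depends only on the principal part and the constant term, by a norm argument modeled on
that of Sturm \cite{St87}. We then count gaps modulo every prime. In section~\ref{generators} we
compare the Hecke relations with the relations coming from powers of $j_{1;N}$, and we prove parts
(a) and (b). Section~\ref{twelve} treats $N=2310$ with explicit theta series, which are sparse enough
to be checked by hand. In section~\ref{primelevel} we prove Theorem~\ref{prime}, using a construction
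of Atkin \cite{At93}; see also M\"uller \cite{Mu95}.

\section{Background material}\label{background}

\subsection{Cusp forms of weight two}

The curve $X_N$ and its cusp are defined over $\Q$, and the functions defined over $\Q$ are those with
rational $q$-expansions. A cusp form on $\Gamma_0(N)$ with rational coefficients has bounded
denominators \cite[Theorem 3.52]{Sh71}.

Let $S(N)$ be the space of weight two cusp forms on $\Gamma_0(N)^+$. We write its elements as
$F=\sum_{n\geq1}b_n(F)q^n$. The map $F\mapsto F\,dq/q$ identifies $S(N)$ with the space of holomorphic
differentials on $X_N$, and the forms with integer coefficients make up a lattice of rank $g$.

If $M\mid N$ and $f\in S(M)$, then
\begin{equation}\label{lift}
f^*(z)=\sum_{d\mid N/M}d\,f(dz)
\end{equation}
belongs to $S(N)$. By \cite{AL70}, the forms $f^*$ are a basis of $S(N)$ when $f$ runs over the
normalized newforms in $S(M)$ for all $M\mid N$. We call them the \emph{eigenforms} in $S(N)$. Their
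coefficients are multiplicative, and for every prime $p$ dividing $n$ they satisfy
\begin{equation}\label{hecke}
b_pb_n=\begin{cases}b_{pn}+p\,b_{n/p}&\text{if }p\nmid N,\\
b_{pn}+p\,b_{n/p}+p\,b_n&\text{if }p\mid N.\end{cases}
\end{equation}
The first case is the usual Hecke relation. If $p\mid M$, the second holds because
$b_{p^k}=(-1)^k$. If $p\mid N/M$, it holds because $\sum_kb_{p^k}t^k=(1+pt)/(1-b_p(f)t+pt^2)$.

Each newform contributes only once to $S(N)$. Hence the Jacobian of $X_N$ is isogenous over $\Q$ to
the product of the abelian varieties attached to the Galois orbits of these newforms, each taken
once. These factors are simple and pairwise non-isogenous over $\Q$ \cite{Ri80}. This has the
following standard consequence; compare \cite{BG}.

\begin{lemma}\label{pullback}
If $\pi:X_N\to Y$ is a non-constant morphism of smooth projective curves over $\Q$, then the pull-back
of the space of holomorphic differentials on $Y$ is spanned by eigenforms.
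\end{lemma}

\subsection{Principal parts}

The principal part of a $q$-expansion is the sum of its terms with negative exponent. The residue
theorem and Serre duality give the following criterion.

\begin{lemma}\label{duality}
A finite sum $\sum_{n\geq1}c_nq^{-n}$ is the principal part of a holomorphic modular function if and
only if $\sum_nc_nb_n(F)=0$ for all $F\in S(N)$.
\end{lemma}

\section{Integrality of $q$-expansions}\label{integrality}

The integrality test in \cite[\S3]{JST} requires the coefficients out to some power $q^\kappa$. We
show that $\kappa=0$ is always enough.

\begin{theorem}\label{kappa}
Let $x$ be a holomorphic modular function whose principal part and constant term have integer
coefficients. Then $x$ is integral.
\end{theorem}

\begin{proof}
The functions of order at most $m$ have a basis with rational $q$-expansions, and each of them is
determined by its principal part and constant term. So $x$ has rational coefficients. Their
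denominators are bounded, since $x\Delta^n$ is a cusp form on $\Gamma_0(N)$ for large $n$.

Let $D$ be the least common denominator, and suppose that a prime $\ell$ divides $D$. Then $u=Dx$
reduces modulo $\ell$ to a non-zero element of $q\F_\ell[[q]]$. Since $u$ is invariant under the
Atkin-Lehner involutions,
$$
\prod_{\gamma\in\Gamma_0(N)\backslash\SL(2,\Z)}u(\gamma z)
=\prod_{v\mid N}\ \prod_{b=0}^{v-1}u\Big(\frac{z+b}{v}\Big).
$$
The left side is a polynomial in $j$. The right side shows that its $q$-expansion, and hence the
polynomial, has coefficients in $\Z[e^{2\pi i/N}]$. Modulo a prime above $\ell$, each factor on the
right is a non-zero series in positive powers of $q^{1/N}$, and so is the product. But a non-zero
polynomial in $j=q^{-1}+\cdots$ over a field cannot begin with a positive power of $q$. Hence $D=1$.
\end{proof}

We now view $b_n$ as a linear form on $S(N)$, and we let $\T$ be the group generated by all $b_n$.
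It is free of rank $g$. By Lemma~\ref{duality} and Theorem~\ref{kappa},
\begin{equation}\label{criterion}
\text{a monic integral function of order $m$ exists if and only if }
b_m\in\Z b_1+\cdots+\Z b_{m-1}.
\end{equation}

\begin{theorem}\label{2g}
The linear forms $b_1,\ldots,b_{2g-1}$ generate $\T$. Consequently, there is a monic integral function
of every order $m\geq2g$.
\end{theorem}

\begin{proof}
Let $P$ be the group of principal parts of integral functions. By Lemma~\ref{duality} and
Theorem~\ref{kappa}, sending $q^{-n}$ to $b_n$ gives an exact sequence
$$
0\longrightarrow P\longrightarrow\bigoplus_{n\geq1}\Z q^{-n}\longrightarrow\T\longrightarrow0.
$$
As $\T$ is free, the sequence remains exact modulo any prime $\ell$. Let $\Lambda_\ell$ be the set of
pole orders of non-zero elements of $P/\ell P$. Then $n\in\Lambda_\ell$ if and only if $b_n$ lies in
the span of $b_1,\ldots,b_{n-1}$ in $\T/\ell\T$. So $\Lambda_\ell$ omits exactly $g$ positive integers,
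and the corresponding $b_n$ form a basis of $\T/\ell\T$.

The reductions of the integral functions form a subring of $\F_\ell((q))$, so $\Lambda_\ell$ is closed
under addition. If $n$ is omitted, then so is one member of each set $\{i,n-i\}$ with
$1\leq i\leq n/2$. Thus $\lfloor n/2\rfloor+1\leq g$, that is, $n\leq2g-1$. Hence
$b_1,\ldots,b_{2g-1}$ span $\T/\ell\T$ for every $\ell$, and so they generate $\T$. The last assertion
follows from \eqref{criterion}.
\end{proof}

\section{Generators of the function field}\label{generators}

In this section $g\geq1$. We first show that $j_{2;N}$ is never a polynomial in $j_{1;N}$.

\begin{proposition}\label{second}
One has $a_2<2a_1$.
\end{proposition}

\begin{proof}
Write $a=a_1$ and $x=j_{1;N}$, and suppose that the only orders below $2a$ are $0$ and $a$.

Let $\sum_{n\leq a}c_nq^{-n}$ be the principal part of $x$. For each eigenform, multiply the relation
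$\sum c_nb_n=0$ by $b_2$, and expand it using multiplicativity and \eqref{hecke}. The resulting linear
relation is the same for all eigenforms. By Lemma~\ref{duality} it gives a holomorphic modular function
$y(z)=x(2z)+O(q^{-a})$. If $c_n\neq0$ for some $n<a$, and $n$ is the largest such index, then
$x^2-y=2c_nq^{-a-n}+\cdots$ has order strictly between $a$ and $2a$. This is excluded, so
$$
x=q^{-a}+O(q)\qquad\text{and}\qquad b_a=0\ \text{ on }S(N).
$$

Let $p$ be the least prime factor of $a$, and let $2\leq k\leq p+1$. Then $k$ is either prime to $a$ or
a prime divisor of $a$. In the first case $b_{ka}=0$. In the second, $b_{ka}+k\,b_{a/k}=0$ by
\eqref{hecke}. Therefore there are holomorphic modular functions
$$
y_k=\begin{cases}q^{-ka}+O(q)&\text{if }k\nmid a,\\ q^{-ka}+kq^{-a/k}+O(q)&\text{if }k\mid a.\end{cases}
$$
Write $x=x_0+x_1$, where the series $x_0$ collects the terms whose exponent is divisible by $a$. Let
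$P_k$ be the monic polynomial of degree $k$ with $P_k(x_0)=q^{-ka}+O(q)$, and put $u_k=P_k(x)-y_k$.

If $x_1=0$, then $u_p$ has order $a/p$, which is excluded. So $x_1=\gamma q^n+\cdots$ with
$\gamma\neq0$, $n>0$ and $a\nmid n$. By Taylor's formula,
$$
P_k(x)-P_k(x_0)=k\gamma\,q^{-e_k}\big(1+O(q)\big),\qquad\text{where }e_k=(k-1)a-n.
$$
No $e_k$ is divisible by $a$, and $e_1=-n<0$. If $e_{p-1}>0$, then $0<e_k<a$ for some $k$ with
$2\leq k<p$, and $u_k$ has the excluded order $e_k$. Hence $e_{p-1}<0$ and $e_p<a$. So $u_p$ has order
less than $a$ and must be constant, which forces $e_p=a/p$. But then $u_{p+1}$ has order
$e_{p+1}=a+a/p$, strictly between $a$ and $2a$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The functions $j_{1;N}$ and $j_{2;N}$ are defined over $\Q$. The field they generate corresponds to a
morphism $\pi:X_N\to Y$ over $\Q$, of degree $d$ say. Since $i\infty$ is the only pole of $j_{1;N}$, the
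morphism is totally ramified at $i\infty$, and $d$ divides $a_1$ and $a_2$.

Suppose that $Y$ has genus zero. A function on $Y$ whose only pole is a simple pole at $\pi(i\infty)$
pulls back to a holomorphic modular function of order $d$. Hence $d=a_1$ and $a_1\mid a_2$,
contrary to Proposition~\ref{second}.

So $Y$ has positive genus. By Lemma~\ref{pullback}, there is an eigenform $F$ such that $F\,dq/q$ is the
pull-back of a holomorphic differential on $Y$. As $b_1(F)=1$, this pull-back does not vanish at
$i\infty$. Therefore $\pi$ is unramified there, and $d=1$. Finally, by Theorem~\ref{kappa}, suitable
integer multiples of $j_{1;N}$ and $j_{2;N}$ are integral.
\end{proof}

\begin{corollary}\label{formula}
The number $\mu(N)$ is the least $m\geq a_2$ such that $b_m\in\Z b_1+\cdots+\Z b_{m-1}$.
\end{corollary}

\begin{proof}
Functions of order less than $a_2$ lie in $\C+\C j_{1;N}$, so they cannot generate the function field.
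With \eqref{criterion}, this gives the lower bound for $\mu(N)$.

Conversely, let $u$ be monic and integral of order $m\geq a_2$. Choose a basis $w_1,\ldots,w_s$ of the
functions of order less than $m$ which consists of integral functions. By Theorem~\ref{main}(a), the
$w_i$ generate the function field over $\C(u)$. By the primitive element theorem, so does some linear
combination $w$ of them with integer coefficients. Then $u$ and $u+w$ are monic integral generators of
order $m$. (This last step is the device used in \cite{JST} for $N=510$.)
\end{proof}

Since $a_2\leq g+2\leq\max(2g,3)$, Theorem~\ref{main}(b) follows from Theorem~\ref{2g} and
Corollary~\ref{formula}.

\section{Genus twelve}\label{twelve}

In this section $N=2310=2\cdot3\cdot5\cdot7\cdot11$.

\subsection{The genus}

The group $\Gamma_0(N)$ has index $6912$, with $32$ cusps and no elliptic points, so $X_0(N)$ has genus
$561$. The class number formula for the fixed points of the involutions $W_v$ \cite{Og74} gives the
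following numbers, and zero for all other $v>1$.
$$
\begin{array}{l|cccccccccc}
v&6&21&35&66&105&110&231&770&1155&2310\\ \hline
\text{fixed points}&16&16&48&32&16&48&96&64&48&32
\end{array}
$$
The Riemann-Hurwitz formula reads $1120=32(2g-2)+416$. Hence $g=12$.

\subsection{Theta series}

We use the Atkin-Lehner identity for theta series \cite{Qu97} in the following form. Let $(L,Q)$ be a
positive definite even lattice of rank four, of square-free level $n$ and determinant $n^2$, with dual
lattice $L^\#$. Then $\theta_L=\sum_{x\in L}q^{Q(x)}$ is a form of weight two on $\Gamma_0(n)$, and
\begin{equation}\label{AL}
\theta_L|W_p=\epsilon_p\,\theta_{L_p}\qquad\text{for each prime }p\mid n.
\end{equation}
Here $L_p$ is the lattice $L^\#\cap p^{-1}L$ with the form $pQ$. The normalized Gauss sum $\epsilon_p$
equals $1$ if $Q$ is isotropic over $\Q_p$, and $-1$ otherwise.

Let $d\in\{55,77,1155\}$. Put $e=2$ if $d=77$ and $e=1$ otherwise, so that $D=ed$ is the product of the
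primes ramified in $\Q(\sqrt{-d})$. For $v\mid D$, let $\fd_v$ be the ideal of norm $v$. Fix an ideal
$\fb$ of norm $b$ and a divisor $M$ of $N/D$. For $v\mid D$ and $w\mid M$, let $L(v,w)$ be the set of
$(x,y)\in\fd_v\oplus\fb\fd_v$ at which
$$
Q(x,y)=\frac1e\Big(w\,\frac{x\bar x}{v}+\frac Mw\,\frac{y\bar y}{bv}\Big)
$$
is an integer. This is a sublattice of index $e$, and its determinant is $(DM)^2$.

Write $v*p=vp/(v,p)^2$. If $p\mid D$, the dual of $L=L(v,w)$ at $p$ is $\fd_p^{-1}L$, because the latter
pairs integrally with $L$ and contains it with index $p^2$. So $L_p\cong L(v*p,w)$. If $p\mid M$, passing
to $L_p$ moves the factor $p$ from one summand to the other, so $L_p\cong L(v,w*p)$. In particular the
level is $DM$. Every $Q$ is similar to the norm form of the quaternion algebra $(-d,-bM)$, so
$\epsilon_p$ is the Hilbert symbol $(-d,-bM)_p$.

Extend $\epsilon$ multiplicatively, let $\theta_{\mathfrak a}$ be the binary theta series of an ideal
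$\mathfrak a$, and let $U_e$ send $\sum c_nq^n$ to $\sum c_{en}q^n$. By \eqref{AL},
\begin{equation}\label{Theta}
\Theta(d,M,b)=\sum_{v\mid D}\sum_{w\mid M}\epsilon_{vw}\,\theta_{L(v,w)}
=\sum_{v\mid D}\sum_{w\mid M}\epsilon_{vw}\Big(\theta_{\fd_v}(wz)\,\theta_{\fb\fd_v}(Mz/w)\Big)\Big|U_e
\end{equation}
is fixed by all Atkin-Lehner involutions of level $DM$. The algebra is definite, so some $\epsilon_p$
equals $-1$ and the constant term vanishes. Hence $\Theta(d,M,b)\in S(DM)$.

To expand \eqref{Theta} one needs only the reduced forms $[A,B,C]=Ax^2+Bxy+Cy^2$ of the three fields,
together with the fact that $\fd_d$ is principal.
\begin{itemize}
\item For $d=1155$, the ideals $\fd_v$ with $v=1,3,5,7,11,15,21,33$ correspond to $[1,1,289]$,
$[3,3,97]$, $[5,5,59]$, $[7,7,43]$, $[11,11,29]$, $[15,15,23]$, $[19,17,19]$, $[17,1,17]$.
\item For $d=55$, the ideals $\fd_1,\fd_5$ correspond to $[1,1,14]$, $[4,3,4]$. The ideals of norm $2$
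correspond to $[2,\pm1,7]$, and their squares lie in the class of $\fd_5$.
\item For $d=77$, the ideals $\fd_1,\fd_2,\fd_7,\fd_{14}$ correspond to $[1,0,77]$, $[2,2,39]$,
$[7,0,11]$, $[9,4,9]$. The ideals of norms $3$ and $6$ correspond to $[3,\pm2,26]$ and $[6,\pm2,13]$,
and their squares lie in the class of $\fd_{14}$.
\end{itemize}

Table~\ref{forms} lists twelve forms in $S(N)$. Each has been raised to level $N$ by \eqref{lift} and
scaled so that $b_1=1$. The first ten come from \eqref{Theta}. The form $F_{11}$ comes from
$\Theta+\Theta|U_2\in S(385)$, which is the trace of $\Theta=\Theta(77,5,3)\in S(770)$. The form $F_{12}$
comes from the newform of the elliptic curve $y^2+y=x^3+2x$ of conductor $77$. This newform lies in
$S(77)$ because the reduction is non-split at $7$ and at $11$.

The longest computation is that of $F_{10}$ and $F_{11}$, so we record it. Put
$\phi=\frac12(\theta_{[1,0,77]}-\theta_{[9,4,9]})$ and $\psi=\frac12(\theta_{[2,2,39]}-\theta_{[7,0,11]})$.
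Then $\Theta(77,5,3)$ is a multiple of $G|U_2$, where
$$
G=\phi(z)\theta_{[3,2,26]}(5z)+\psi(z)\theta_{[6,2,13]}(5z)
-\phi(5z)\theta_{[3,2,26]}(z)-\psi(5z)\theta_{[6,2,13]}(z),
$$
and one finds
\begin{align*}
G|U_2&=q+q^2-q^4-q^5-q^7+q^8-q^9-q^{10}-q^{11}-2q^{12}-q^{14}+O(q^{16}),\\
G|U_4&=q-q^2+q^4-q^5-2q^6-q^7-3q^8-3q^9+q^{10}-q^{11}+2q^{12}-4q^{13}+q^{14}+O(q^{16}).
\end{align*}

\begin{table}[ht]
\caption{\label{forms}The coefficients $b_1,\ldots,b_{15}$ of twelve forms in $S(2310)$.}
\small\setlength{\arraycolsep}{3pt}
$$
\begin{array}{l|l|l|rrrrrrrrrrrrrrr}
&(d,M,b)&p\text{ with }\epsilon_p=-1&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
F_1&(1155,2,11)&2,3,5,7,11&1&-1&-1&1&-1&1&-1&-1&1&1&-1&-1&-2&1&1\\
F_2&(1155,2,5)&2,3,5&1&-1&-1&1&-1&1&-1&-1&1&1&3&-1&-2&1&1\\
F_3&(1155,2,15)&2,3,7&1&-1&-1&1&1&1&-1&-1&1&-1&3&-1&-2&1&-1\\
F_4&(1155,2,7)&2,7,11&1&-1&1&1&1&-1&-1&-1&-1&-1&-1&1&0&1&1\\
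F_5&(55,42,5)&3,5,11&1&1&-1&-1&-1&-1&1&-1&1&-1&-1&1&0&1&1\\
F_6&(55,21,2)&3,5,11&1&2&-1&-1&-1&-2&1&-2&1&-2&-1&1&2&2&1\\
F_7&(55,3,5)&3,5,11&1&2&-1&-1&-1&-2&3&-4&1&-2&-1&1&4&4&1\\
F_8&(77,15,6)&5&1&1&-1&1&-1&-1&1&1&1&-1&1&-1&-2&-1&1\\
F_9&(77,15,14)&5,7,11&1&1&1&1&-1&1&-1&1&-1&-1&-1&-3&0&-1&-1\\
F_{10}&(77,5,3)&5,7,11&1&1&3&-1&-1&3&-1&1&-1&-1&-1&-5&0&-1&-3\\
F_{11}&\text{level }385&&1&2&3&0&-1&5&-1&-1&-2&-2&-1&-2&-2&-2&-3\\
F_{12}&\text{level }77&&1&2&0&-2&4&0&-1&-4&-3&8&-1&0&-4&-2&0
\end{array}
$$
\end{table}

\subsection{Proof of Theorem~\ref{main}(c)}

We solve the twelve equations $\sum_{n\leq14}c_nb_n(F_i)=0$. The differences $F_2-F_1$ and $F_3-F_2$ give
$c_{11}=0$ and $c_5=c_{10}$. Next, $F_7-F_6$, $F_6-F_5$ and $F_8-F_1$ give
\begin{align*}
c_7-c_8+c_{13}+c_{14}&=0,\\
c_2-c_6-c_8-c_{10}+2c_{13}+c_{14}&=0,\\
c_2-c_6+c_7+c_8-c_{10}-c_{14}&=0.
\end{align*}
Hence $c_7=0$, $c_8=c_{13}+c_{14}$ and $c_2=c_6+c_{10}-c_{13}$. Then $F_5-F_8$ gives $c_4=c_{12}$. From
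$F_4-F_3$, $F_9-F_8$ and $F_{10}-F_9$ we get
$$
c_3-c_6-c_9+c_{12}+c_{13}=0,\qquad c_3+c_6-c_9-c_{12}+c_{13}=0,\qquad c_3-c_4+c_6-c_{12}=0.
$$
Hence $c_3=c_6=c_{12}$ and $c_9=c_{12}+c_{13}$. Now $F_1$ gives $c_1=c_{10}+c_{13}$. After these
substitutions, the equations for $F_{11}$ and $F_{12}$ become
\begin{equation}\label{parity}
c_{14}=2(c_{12}-c_{13})
\end{equation}
and $5c_{10}=c_{12}+4c_{13}+2c_{14}$, so that $c_{10}=c_{12}$.

Thus a solution is determined by $c_{13}$ and $c_{14}$. The system therefore has rank $12$, and the $F_i$
form a basis of $S(N)$. By Lemma~\ref{duality} we have $a_1=13$, $a_2=14$, and
\begin{align*}
j_{1;N}&=q^{-13}+q^{-12}+q^{-10}+2q^{-9}+q^{-8}+q^{-6}+q^{-5}+q^{-4}+q^{-3}+q^{-2}+2q^{-1}+O(q),\\
j_{2;N}&=q^{-14}+q^{-8}+q^{-2}
+\tfrac12\big(q^{-12}+q^{-10}+q^{-9}+q^{-6}+q^{-5}+q^{-4}+q^{-3}+q^{-1}\big)+O(q).
\end{align*}
By \eqref{parity}, every integral function of order $14$ has an even lead coefficient. On the other hand,
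every row of Table~\ref{forms} satisfies
$$
b_{15}+b_{14}+b_8+b_6+b_5+b_2=0.
$$
Corollary~\ref{formula} now gives $\mu(2310)=15$. \qed

\section{Prime level}\label{primelevel}

\subsection{Hecke operators applied to an eta product}

Let $p\geq5$ be prime. Put $\chi(n)=\big(\frac{-p}{n}\big)$ if $(n,6p)=1$, and $\chi(n)=0$ otherwise. The
function
$$
h(z)=\eta(z)\eta(pz)=\sum_{x,y\geq1}\Big(\frac{12}{xy}\Big)q^{(x^2+py^2)/24}
$$
has no zeros in $\h$, and $h(24z)$ is a form of weight one and character $\chi$ on $\Gamma_0(576p)$. Call
$k>1$ \emph{admissible} if $k$ is square-free, $k\equiv1\pmod{24}$, and $\chi(\ell)=1$ for every prime
$\ell\mid k$. Following Atkin \cite{At93}, we divide a Hecke translate of $h$ by $h$.

\begin{lemma}\label{atkin}
Let $k$ be admissible with $36k^2<p$. Then there is a monic integral function on $X_p$ of positive order
$(p+1-n_k)/24$, where $p/k<n_k\leq p/k+36k$.
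\end{lemma}

\begin{proof}
Consider
\begin{equation}\label{Ak}
A_k(z)=\frac1k\sum_{ad=k}\ \sum_{b=0}^{d-1}\chi(a)\,a\,\frac{h((az+24b)/d)}{h(z)}.
\end{equation}
By Newman's criterion for eta quotients \cite{Ne59}, $h(z)/h(kz)$ is invariant under $\Gamma_0(kp)$, since
$24\mid k-1$. So $u(z)=h(z/k)/h(z)$ is invariant under $\Gamma_0(p)\cap\Gamma^0(k)$. Coset representatives
$\gamma$ for this subgroup in $\Gamma_0(p)$ can be chosen in $\Gamma_0(24p)\cap\Gamma^0(24)$, where $h$ has
character $\chi$. The usual formula for the Hecke operator $T_k$ then shows that the summands in
\eqref{Ak} are the functions $u(\gamma z)$. Thus $A_k$ is a multiple of the average of the
$\Gamma_0(p)$-orbit of $u$.

Moreover, $u(-1/(pz))=k\,h(kz)/h(z)$ is the summand with $a=k$, because $\chi(k)=1$. So $W_p$ preserves the
orbit, and $A_k$ is a holomorphic modular function on $X_p$.

Summing over $b$, we obtain
$$
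h(z)A_k(z)=\sum_{ad=k}\chi(a)\sum_{\substack{x,y\geq1\\ d\mid x^2+py^2}}
\Big(\frac{12}{xy}\Big)q^{a^2(x^2+py^2)/(24k)},
$$
so $A_k$ is integral. Since $-p$ is a square modulo $k$, there is a least positive $x_0$ prime to $6$ with
$k\mid x_0^2+p$, and $x_0\leq6k$. Then $x_0^2+p<2p$, whereas every non-zero term with $a>1$ or $y>1$ has
$a^2(x^2+py^2)>25p$. Hence the lead term comes from $(a,x,y)=(1,x_0,1)$ alone. So one of $\pm A_k$ is monic
and has the stated order, with $n_k=(x_0^2+p)/k$.
\end{proof}

\subsection{Proof of Theorem~\ref{prime}}

Fix $0<\eps<1/100$, and put $Y=p^{1/4+\eps}$ and $Z=p^{1/4+2\eps}$. We first find admissible integers below
$Z$, by the classical argument of Vinogradov and Linnik.

On each residue class prime to $24$ one has $\chi(d)=\pm\big(\frac dp\big)$ with a fixed sign. By Burgess's
theorem \cite{Bu62}, there is therefore $\delta=\delta(\eps)>0$ such that
$$
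\sum_{d\leq t,\ d\equiv c\ (24)}\chi(d)\ll t\,p^{-\delta}\qquad\text{for all }c\text{ and all }t\geq Y.
$$
Let $r(n)=\sum_{d\mid n}\chi(d)\geq0$. Separating the divisors $d\leq Y$ from the others, we get
$$
\sum_{n\leq Z,\ n\equiv1\ (24)}r(n)=\frac Z{24}L(1,\chi)+O\big(Y+Zp^{-\delta}\log p\big).
$$
By Siegel's theorem $L(1,\chi)\geq p^{-o(1)}$, and $r(n)\leq p^{o(1)}$ by the divisor bound. So at least
$Zp^{-o(1)}$ terms of the sum are non-zero. Each corresponding $n$ equals $ks^2$ with $s\leq\sqrt Z$, where
$k$ is either $1$ or admissible. Hence, for large $p$, there are admissible integers $k<k'\leq Z$.

For large $p$ we also have $36Z^3<p$. So Lemma~\ref{atkin} applies to both integers, and
$$
n_k>\frac pk\geq\frac p{k'}+\frac p{Z^2}>\frac p{k'}+36Z\geq n_{k'}.
$$
Thus $A_{k'}$ has larger order than the non-constant function $A_k$, and so its order is at least $a_2$. By
\eqref{criterion} and Corollary~\ref{formula},
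$$
\mu(p)\leq\frac{p+1-n_{k'}}{24}<\frac{p+1-p^{3/4-2\eps}}{24}.
$$
The involution $W_p$ has $O(\sqrt p\log p)$ fixed points, so $g=p/24+O(\sqrt p\log p)$. Therefore
$\mu(p)\leq g-p^{3/4-3\eps}$ for large $p$. As $\eps$ is arbitrarily small, the theorem follows. \qed

\section{Concluding remarks}

The pair $j_{1;N}$, $j_{2;N}$ gives canonical generators for every square-free level of positive genus, and
its denominators can be read off from its principal parts. The integrality observed in \cite{JST} does not
persist in general, and at level $2310$ no other choice of generators restores it within the bound $g+2$.

Some questions remain. We have not determined whether $2310$ is the smallest counterexample, whether there
are infinitely many, or whether $\mu(N)\leq(1+o(1))g$ for all square-free $N$. Also, the threshold in
Theorem~\ref{prime} is ineffective, because the proof uses Siegel's theorem.

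\begin{thebibliography}{99}
\bibitem{At93} A.~O.~L. Atkin, e-mail of 12 March 1993, archived at
\url{https://www.lix.polytechnique.fr/~morain/AtkinEmails/19930312.txt}.
\bibitem{AL70} A.~O.~L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.
\bibitem{BG} F. Bars and J. Gonz\'alez, \emph{The automorphism group of the modular curve $X_0^*(N)$ with square-free level}, arXiv:2007.03998.
\bibitem{Bo92} R. Borcherds, \emph{Monstrous moonshine and monstrous Lie superalgebras}, Invent. Math. \textbf{109} (1992), 405--444.
\bibitem{Bu62} D.~A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.
\bibitem{CN79} J. Conway and S. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. \textbf{11} (1979), 308--339.
\bibitem{FJS} J. Friedman, J. Jorgenson and L. Smajlovi\'c, \emph{On a generating function of the basis of weakly holomorphic functions on an elliptic curve}, arXiv:2609.35382.
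\bibitem{Ga06} T. Gannon, \emph{Monstrous moonshine: the first twenty-five years}, Bull. London Math. Soc. \textbf{38} (2006), 1--33.
\bibitem{JKK} D. Jeon, S.-Y. Kang and C.~H. Kim, \emph{Hecke system of harmonic Maass functions and applications to modular curves of higher genera}, arXiv:2001.08498.
\bibitem{JST} J. Jorgenson, L. Smajlovi\'c and H. Then, \emph{Kronecker's limit formula, holomorphic modular functions and $q$-expansions on certain moonshine groups}, arXiv:1309.0648.
\bibitem{Mu95} V. M\"uller, \emph{Ein Algorithmus zur Bestimmung der Punktanzahl elliptischer Kurven \"uber endlichen K\"orpern der Charakteristik gr\"o{\ss}er drei}, thesis, Universit\"at des Saarlandes, 1995.
\bibitem{Ne59} M. Newman, \emph{Construction and application of a class of modular functions II}, Proc. London Math. Soc. (3) \textbf{9} (1959), 373--387.
\bibitem{Og74} A. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.
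\bibitem{Qu97} H.-G. Quebbemann, \emph{Atkin-Lehner eigenforms and strongly modular lattices}, Enseign. Math. \textbf{43} (1997), 55--65.
\bibitem{Ri80} K. Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. \textbf{253} (1980), 43--62.
\bibitem{Sh71} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.
\bibitem{St87} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. \textbf{1240}, Springer, 1987, 275--280.
\end{thebibliography}

\end{document}
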